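\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\rev}{{\mathrm{rev}}}

\begin{document}

\title[The Topological Isomorphism Problem]
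{The Topological Isomorphism Problem for Schubert and Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a Schubert variety in a Grassmannian, or in any cominuscule flag variety, is determined among all such varieties by its integral cohomology ring. In particular, homotopy equivalent cominuscule Schubert varieties are isomorphic. We use this to show that two Richardson varieties in Grassmannians are homeomorphic exactly when their skew diagrams are semi-isomorphic. This proves a conjecture of \c{T}arigradschi and Xu, with homeomorphism in place of isomorphism as the hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Schubert varieties in a complex Grassmannian are described by Young diagrams, and Richardson varieties by skew diagrams. In the other cominuscule flag varieties, Young diagrams are replaced by posets whose elements are labeled long or short. The isomorphism problem asks whether a variety remembers its diagram. We show that for these Schubert varieties, and for Richardson varieties in Grassmannians, the underlying topological space already does.

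\begin{thm}[\(\doteq\) Theorem~\ref{thm:main}]\label{thm:schub}
Two cominuscule Schubert varieties, whose ambient flag varieties need not agree, are isomorphic as varieties if and only if their integral cohomology rings are isomorphic as graded rings. For Schubert varieties \(X_\lambda\) and \(X_\mu\) in Grassmannians, this happens if and only if \(\mu=\lambda\) or \(\mu=\lambda^T\).
\end{thm}

Thus isomorphism, homeomorphism and homotopy equivalence coincide for these varieties. The theorem fails with rational coefficients, and it fails for two-step flag varieties of type \(A\) (Example~\ref{ex:sharp}).

The isomorphism problem was raised by Develin, Martin, and Reiner \cite{DMR}, who solved it for a class of smooth Schubert varieties by showing that the cohomology ring is a complete invariant. The later classifications, which allow singular varieties, use more than the ring. Richmond and Slofstra \cite{RS} treat complete flag varieties using the ring together with its Schubert basis. \c{T}arigradschi and Xu \cite{TX} treat Grassmannians using the singular locus, and Richmond, \c{T}arigradschi, and Xu \cite{RTX} treat cominuscule flag varieties using the cone of effective cycles. Theorem~\ref{thm:schub} shows that in the last two settings the ring alone is enough.

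Our second result concerns Richardson varieties. Following \cite{TX}, two skew diagrams are called \emph{semi-isomorphic} if their connected components can be matched so that matched components are isomorphic or anti-isomorphic as posets. It is proved in \cite{TX} that semi-isomorphic diagrams give isomorphic varieties, and the converse is conjectured there. Buch \cite{Buch} recently extended the conjecture to all cominuscule flag varieties, reduced it to connected diagrams, and verified it by computer for diagrams with at most \(15\) boxes. We prove the original conjecture in a stronger form.

\begin{thm}[\(\doteq\) Theorem~\ref{thm:richmain}]\label{thm:rich}
For Richardson varieties \(X_\theta\) and \(X_{\theta'}\) in any two Grassmannians, the following are equivalent: they are homeomorphic; they are isomorphic as varieties; \(\theta\) and \(\theta'\) are semi-isomorphic.
\end{thm}

To prove Theorem~\ref{thm:schub} we do not try to locate the whole Schubert basis inside the ring. In the Grassmannian case, integrality and positivity locate it in \(H^2\) and \(H^4\). The intersection numbers of classes of these two degrees give the values of the symmetric group character \(\chi^\lambda\) on involutions, and these values determine \(\lambda\). For maximal isotropic Grassmannians we use \(H^6\) and permutations of order three.

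The proof of Theorem~\ref{thm:rich} starts from an idea of \cite{TX}, which is to study the components of the singular locus and ask which pairs meet properly. The new step is to delete some of these components. What remains retracts onto a product of Schubert varieties, and Theorem~\ref{thm:schub} identifies the factors. From the factors we read off the two boundary paths of the skew diagram.

Section~\ref{sec:prelim} fixes notation and collects the results that we quote. Theorem~\ref{thm:schub} is proved in Section~\ref{sec:schub} and Theorem~\ref{thm:rich} in Section~\ref{sec:rich}.

\section{Notation and Preliminaries}\label{sec:prelim}

All varieties are complex and carry the classical topology. We write \(H^*(Y)\) for the integral singular cohomology ring of \(Y\) modulo torsion. For a Schubert variety there is no torsion to discard. Ring isomorphisms are always graded.

\subsection*{Paths and Richardson varieties}
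A \emph{path} for \(\Gr(m,n)\) is a function \(\{0,\dots,n\}\to\Z\) that starts at \(0\), ends at \(2m-n\), and changes by \(\pm1\) at each step. A \emph{run} is a maximal sequence of consecutive steps in the same direction. Let \(\pr_q\) be the coordinate projection of \(\C^n\) onto \(F_q=\Span\{e_1,\dots,e_q\}\). Each \(\Sigma\in\Gr(m,n)\) defines two paths
\[
 l_\Sigma(q)=2\dim(\Sigma\cap F_q)-q,\qquad u_\Sigma(q)=2\dim\pr_q(\Sigma)-q .
\]
We have \(l_\Sigma\leq u_\Sigma\), with equality at \(q\) exactly when \(\Sigma\) is the sum of its intersections with \(F_q\) and \(\ker\pr_q\). The Richardson varieties in \(\Gr(m,n)\) are the varieties
\[
 X(l,u)=\{\Sigma : l\leq l_\Sigma \text{ and } u_\Sigma\leq u\}
\]
for pairs of paths \(l\leq u\). The region between \(l\) and \(u\), turned by \(45^\circ\), is the skew diagram \(\theta\) of \(X(l,u)\), and we also write \(X_\theta\) for this variety. It is irreducible of dimension \(|\theta|=\frac12\sum_q(u(q)-l(q))\). The intersection of \(X(l,u)\) and \(X(l',u')\) is \(X(\max(l,l'),\min(u,u'))\) if \(\max(l,l')\leq\min(u,u')\), and is empty otherwise. If \(u\) is one ascending run followed by one descending run, then \(\theta\) is a Young diagram and \(X_\theta\) is a Schubert variety.

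The connected components of \(\theta\) correspond to the intervals of length at least \(2\) such that \(l=u\) at both ends and \(l<u\) in between. The variety \(X_\theta\) is the product of the varieties of the components \cite[Lemma 3.2]{BR}. Transposing a diagram reads both paths backwards, and rotating it by \(180^\circ\) exchanges the upper and lower boundaries. Neither operation changes the variety up to isomorphism. Two diagrams are semi-isomorphic exactly when their components agree up to order and these two operations \cite[Section 4]{TX}.

\begin{defn}
An \emph{upper corner} of \(\theta\) is a local minimum of \(u\) at a position \(q\) with \(l(q)<u(q)\). A \emph{lower corner} is a local maximum of \(l\) at such a position. We write \(q(c)\) for the position of a corner \(c\). The \emph{type} of \(c\) is the unordered pair \(\{\alpha,\beta\}\) of lengths of the two runs that meet at \(c\). For an upper corner \(a\) and a lower corner \(b\), put
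\[
 S_a=\{\Sigma\in X_\theta: u_\Sigma(q(a))<u(q(a))\},\qquad
 S_b=\{\Sigma\in X_\theta: l_\Sigma(q(b))>l(q(b))\}.
\]
\end{defn}

Each \(S_c\) is a Richardson variety. It is obtained by moving the path through \(c\) inwards by \(2\) at the \(\alpha+\beta+1\) positions covered by the two runs at \(c\). Hence it has codimension \(\alpha+\beta+1\).

\begin{thm}\label{thm:sing}
The irreducible components of \(\Sing(X_\theta)\) are the varieties \(S_c\), one for each corner \(c\). If \(c\) has type \(\{\alpha,\beta\}\), then near a general point of \(S_c\) the variety \(X_\theta\) is analytically isomorphic to the product of a smooth germ and the cone over the Segre embedding of \(\bP^\alpha\times\bP^\beta\), taken at its vertex.
\end{thm}

For Schubert varieties this is due to Lakshmibai and Weyman \cite[Theorem 5.3]{LW} and to Brion and Polo \cite{BP}. It passes to Richardson varieties because opposite Schubert cells meet transversally; see \cite{BC} and \cite[Theorem 1.1]{KWY}.

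\subsection*{Products}
Call an irreducible projective variety \(Y\) of positive dimension \emph{primitive} if \(H^1(Y)=0\) and \(H^2(Y)\cong\Z\). Cominuscule Schubert varieties of positive dimension are primitive. So is \(X_\theta\) when \(\theta\) is connected. Indeed, \(X_\theta\) is rational with rational singularities, so \(H^i(X_\theta,\cO)=0\) for \(i>0\). The exponential sequence gives \(H^1(X_\theta)=0\) and \(H^2(X_\theta;\Z)=\Pic(X_\theta)\), and \(\Pic(X_\theta)\cong\Z\) by a theorem of Buch \cite[Section 1]{Buch}.

\begin{lemma}\label{lemma:factor}
Let \(Y=\prod Y_i\) and \(Y'=\prod Y'_j\) be products of primitive varieties, and let \(h_i\) and \(h'_j\) be the pullbacks of the ample generators of \(H^2\) of the factors. For any ring isomorphism \(\phi:H^*(Y')\to H^*(Y)\), the factors can be matched so that \(\phi(h'_i)=\pm h_i\) and \(H^*(Y'_i)\cong H^*(Y_i)\) for all \(i\).
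\end{lemma}
\begin{proof}
We have \(H^*(Y)=\bigotimes H^*(Y_i)\), and the \(h_i\) form a basis of \(H^2(Y)\). Put \(d_i=\dim Y_i\) and \(d=\sum d_i\). Then \((\sum t_ih_i)^d\) is \(\prod t_i^{d_i}\) times a fixed nonzero class. So the set of \(v\in H^2(Y)\) with \(v^d=0\) is the union of the coordinate hyperplanes, and the ring determines the classes \(\pm h_i\). It then determines \(d_i\), the largest exponent with \(h_i^{d_i}\neq0\). Finally, \(H^*(Y_i)\) is the quotient of \(H^*(Y)\) by the annihilator of \(\prod_{j\neq i}h_j^{d_j}\).
\end{proof}

\subsection*{Characters}
We use the notation of \cite{Mac} for symmetric functions. Let \(\rho\) be a non-empty partition of \(k\) with \(\ell(\rho)\) parts, all at least \(2\). For a partition \(\lambda\) of \(d\geq k\), put
\[
 \Ch_\rho(\lambda)=d(d-1)\cdots(d-k+1)\,\frac{\chi^\lambda(\rho,1^{d-k})}{\chi^\lambda(1^d)},
\]
and put \(\Ch_\rho(\lambda)=0\) when \(d<k\). Let \(C_r(\lambda)=\sum_{(i,j)\in\lambda}(j-i)^r\) be the \(r\)-th power sum of the contents of \(\lambda\), so that \(C_0(\lambda)=|\lambda|\).

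\begin{thm}\label{thm:char}
Let \(r=k-\ell(\rho)\).
\begin{enumerate}
\item[(a)] There are a rational number \(\gamma_\rho\) and a rational polynomial \(R_\rho\) such that, as functions on the set of all partitions,
\[
 \Ch_\rho=\gamma_\rho C_r+R_\rho(C_0,\dots,C_{r-1}).
\]
\item[(b)] Let \(w\) be a permutation of \(\{1,\dots,k\}\) of cycle type \(\rho\), and let \(\operatorname{cyc}\) count cycles. For the rectangle with \(x\) rows and \(y\) columns, where \(xy\geq k\), we have
\[
 \Ch_\rho(x\times y)=(-1)^k\sum_{\sigma\tau=w}x^{\operatorname{cyc}(\sigma)}(-y)^{\operatorname{cyc}(\tau)} .
\]
\end{enumerate}
\end{thm}

Part (a) comes from the work of Farahat and Higman \cite{FH} and Jucys \cite{Jucys}; see also \cite{CGS}. By \cite{FH}, the class sum of \((\rho,1^{d-k})\) is a polynomial of weighted degree \(r\) in elements \(K_1,\dots,K_r\), where \(K_i\) has weight \(i\) and is the sum of the permutations with \(d-i\) cycles. The coefficients are polynomials in \(d\), and those of weight \(r\) are constant. By \cite{Jucys}, \(K_i\) acts on the representation indexed by \(\lambda\) as the \(i\)-th elementary symmetric function of the contents. Part (b) is a formula of Stanley \cite[Theorem 1]{Stanley}.

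\section{The cohomological isomorphism problem for Schubert varieties}\label{sec:schub}

Isomorphic varieties have isomorphic cohomology rings, so only the converse needs proof. We begin with two lemmas.

The \emph{double} of a strict partition \(\lambda\) is the partition with Frobenius coordinates
\[
 D(\lambda)=(\lambda_1,\lambda_2,\dots\mid\lambda_1-1,\lambda_2-1,\dots).
\]

\begin{lemma}\label{lemma:char}
Let \(\lambda\) and \(\mu\) be partitions of the same size.
\begin{enumerate}
\item[(a)] If \(\Ch_{(2^j)}(\lambda)=\Ch_{(2^j)}(\mu)\) for all \(j\geq1\), then \(\lambda=\mu\).
\item[(b)] If \(\lambda,\mu\) are strict and \(\Ch_{(3^j)}(D(\lambda))=\Ch_{(3^j)}(D(\mu))\) for all \(j\geq1\), then \(\lambda=\mu\).
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that \(\gamma_\rho\neq0\) for every \(\rho\), by computing the coefficient of \(xy^{r+1}\) in the polynomial \(\Ch_\rho(x\times y)\) in two ways.

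The function \(C_i(x\times y)\) is a polynomial of degree \(i+2\) that is divisible by \(x\). Its part of top degree is \(\int_0^x\int_0^y(\eta-\xi)^i\,d\eta\,d\xi\), in which \(xy^{i+1}\) has coefficient \(1/(i+1)\). The terms of \(R_\rho(C_0,\dots,C_{r-1})\) that are at most linear in the \(C_i\) have degree at most \(r+1\) in \(x,y\), and the other terms are divisible by \(x^2\). So the coefficient is \(\gamma_\rho/(r+1)\).

By Theorem~\ref{thm:char}(b), the same coefficient is, up to sign, the number of factorizations \(\sigma\tau=w\) in which \(\sigma\) has one cycle and \(\tau\) has \(r+1\) cycles. One such factorization is obtained by letting \(\tau\) cyclically permute a set containing one point from each cycle of \(w\). Hence \(\gamma_\rho\neq0\).

For (a), note that \(\rho=(2^j)\) has \(r=j\). Induction on \(j\) gives \(C_j(\lambda)=C_j(\mu)\) for all \(j\). Therefore \(\lambda\) and \(\mu\) have the same number of boxes on every diagonal, and \(\lambda=\mu\).

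For (b), the \(i\)-th diagonal hook of \(D(\lambda)\) has contents \(1-\lambda_i,\dots,\lambda_i\). The multiset of contents of a double is thus invariant under \(c\mapsto1-c\). For odd \(r\) this gives
\[
 2C_r=\sum_{i<r}(-1)^i\binom ri C_i
\]
on doubles. For even \(r=2j\) we use \(\rho=(3^j)\). By induction all the \(C_r\) agree on \(D(\lambda)\) and \(D(\mu)\), so \(D(\lambda)=D(\mu)\).
\end{proof}

\begin{remark}
By \cite[Theorem 2]{BDS}, part (a) amounts to saying that a Wronskian of Hermite polynomials determines its partition. In that form it is known from the theory of monodromy-free Schr\"odinger operators; see \cite{Obl,FV}.
\end{remark}

Let \(Y\) be a primitive variety of dimension \(d\), with ample generator \(h\in H^2(Y)\). For \(v\in H^{2i}(Y)\) with \(i\leq d\), define
\[
 E(v)=\frac{\int_Y v\,h^{d-i}}{\int_Y h^d}\in\Q .
\]
If \(Y\) is a Schubert variety, then \(E\) is positive on each Schubert class of \(Y\) by the Chevalley formula.

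Suppose that \(Y'\) is also primitive and that \(\phi:H^*(Y')\to H^*(Y)\) is a ring isomorphism. Multiplication by \((-1)^i\) on \(H^{2i}\) is an automorphism of the cohomology ring of a Schubert variety. So for Schubert varieties we may and always will assume that \(\phi(h')=h\). Since \(E(v)\) is characterized by \(v\,h^{d-i}=E(v)h^d\), we then have \(E\circ\phi=E\).

\begin{lemma}\label{lemma:pin}
Let \((g,v)\) and \((g',v')\) be \(\Z\)-bases of \(H^{2t}(Y)\) and \(H^{2t}(Y')\). Assume that \(\phi(g')=g\), and that \(E(v)\) and \(E(v')\) lie strictly between \(0\) and \(E(g)\). Then \(\phi(v')=v\) or \(\phi(v')=g-v\).
\end{lemma}
\begin{proof}
We have \(\phi(v')=\pm v+kg\) for some \(k\in\Z\), so \(E(v')=\pm E(v)+kE(g)\). The bounds force \(k=0\) for the sign \(+\) and \(k=1\) for the sign \(-\).
\end{proof}

\begin{prop}\label{prop:gr}
Let \(X_\lambda\) and \(X_\mu\) be Schubert varieties in Grassmannians. If \(H^*(X_\lambda)\cong H^*(X_\mu)\), then \(\mu=\lambda\) or \(\mu=\lambda^T\).
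\end{prop}
\begin{proof}
The ring \(H^*(X_\lambda)\) is the quotient of the ring of symmetric functions by the span of the Schur functions \(s_\nu\) with \(\nu\not\subseteq\lambda\). Here \(h=p_1\), and \(\int_{X_\lambda}\) takes the coefficient of \(s_\lambda\). Comparing top degrees gives \(|\lambda|=|\mu|=d\). The rank of \(H^4(X_\lambda)\) is less than \(2\) exactly when \(\lambda\) is a row or a column, and in that case we are done. So assume that \(\lambda\) and \(\mu\) contain \((2,1)\).

Let \(\phi:H^*(X_\mu)\to H^*(X_\lambda)\) be an isomorphism. In both rings \(h^2=s_2+s_{11}\), so \((h^2,s_2)\) is a basis of \(H^4\) and \(0<E(s_2)<1=E(h^2)\). By Lemma~\ref{lemma:pin}, \(\phi(s_2)\) is \(s_2\) or \(s_{11}\). The map \(s_\nu\mapsto s_{\nu^T}\) is a ring isomorphism \(H^*(X_{\mu^T})\to H^*(X_\mu)\). So after transposing \(\mu\) if necessary, \(\phi\) fixes \(s_2\), and hence fixes \(p_2=s_2-s_{11}\).

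By the Frobenius character formula, in \(H^*(X_\lambda)\) we have
\[
 E(p_2^{\,j})=\frac{\chi^\lambda(2^j,1^{d-2j})}{\chi^\lambda(1^d)}\qquad\text{for } 2j\leq d,
\]
and likewise for \(\mu\). Since \(\phi\) preserves \(E\), we get \(\Ch_{(2^j)}(\lambda)=\Ch_{(2^j)}(\mu)\) for \(2j\leq d\). For \(2j>d\) both sides are zero. Lemma~\ref{lemma:char}(a) gives \(\lambda=\mu\).
\end{proof}

Schubert varieties in the maximal orthogonal Grassmannians \(\OG(n,2n)\) and in the Lagrangian Grassmannians \(\LG(n,2n)\) are indexed by strict partitions. By a theorem of Pragacz \cite{Pragacz}, the Schubert classes multiply like the Schur functions \(P_\nu\) in the first case, and like \(Q_\nu=2^{\ell(\nu)}P_\nu\) in the second. The ring \(H^*(X_\lambda)\) is obtained by setting the classes with \(\nu\not\subseteq\lambda\) equal to zero.

\begin{prop}\label{prop:iso}
Let \(\lambda\) and \(\mu\) be strict partitions containing \((3,1)\). Let each of \(X_\lambda\) and \(X_\mu\) lie in a maximal orthogonal or Lagrangian Grassmannian. If \(H^*(X_\lambda)\cong H^*(X_\mu)\), then both are orthogonal or both are Lagrangian, and \(\lambda=\mu\).
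\end{prop}
\begin{proof}
We have \(h^2=P_2\) in the orthogonal case and \(h^2=2Q_2\) in the Lagrangian case, which proves the first claim. Let \(\phi:H^*(X_\mu)\to H^*(X_\lambda)\) be an isomorphism and put \(d=|\lambda|=|\mu|\). We use the identities
\[
 p_1^3=P_3+P_{21},\qquad p_3=P_3-2P_{21},\qquad p_1P_3=P_4+P_{31},\qquad p_1P_{21}=P_{31}.
\]

In the Lagrangian case \(h=2p_1\). Apply Lemma~\ref{lemma:pin} with \(g=h^3/2=2Q_3+Q_{21}\) and \(v=Q_3\) in both rings. Since \(0<E(Q_3)<E(g)/2\) in both rings, the second alternative is impossible. Hence \(\phi(Q_3)=Q_3\).

In the orthogonal case \(h=p_1\). Take \(g=h^3\) and \(v=P_{21}\). We have \(E(P_3)-E(P_{21})=E(P_4)\). So \(0<E(P_{21})\leq1/2\), with equality exactly when the first part of the partition is \(3\). The second alternative of Lemma~\ref{lemma:pin} therefore forces \(\lambda_1=\mu_1=3\). Then \(\lambda\) and \(\mu\) are among \((3,1)\), \((3,2)\), \((3,2,1)\), and they are equal because they have the same size. So we may assume that \(\phi(P_{21})=P_{21}\).

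In both cases \(\phi\otimes\Q\) now fixes \(p_1\) and \(p_3\). Hence the coefficients of \(P_\lambda\) and of \(P_\mu\) in \(p_3^{\,j}p_1^{d-3j}\) agree up to a nonzero factor independent of \(j\). The \(P_\nu\) and the monomials in odd power sums are two orthogonal bases for the same scalar product \cite[III.8]{Mac}. It follows that \(P_\lambda\) and \(P_\mu\) become proportional when we set \(p_i=0\) for all \(i\neq1,3\).

The substitution \(p_{2i}\mapsto0\), \(p_{2i+1}\mapsto2p_{2i+1}\) sends \(s_{D(\lambda)}\) to \(2^{-\ell(\lambda)}Q_\lambda^2\) \cite[III.8, Example 9]{Mac}. So \(s_{D(\lambda)}\) and \(s_{D(\mu)}\) also become proportional when \(p_i=0\) for \(i\neq1,3\). This says that \(\Ch_{(3^j)}(D(\lambda))=\Ch_{(3^j)}(D(\mu))\) for all \(j\), and Lemma~\ref{lemma:char}(b) gives \(\lambda=\mu\).
\end{proof}

The remaining cominuscule flag varieties are the quadrics \(\mathcal Q^n\) with \(n\geq3\), the Cayley plane \(E_6/P_6\), and the Freudenthal variety \(E_7/P_7\). In every cominuscule flag variety \(X\), the Schubert varieties are indexed by the lower order ideals \(\lambda\) of a labeled poset \(\mathcal P_X\), and isomorphic labeled ideals give isomorphic varieties \cite{RTX}. The Schubert basis of \(H^{2i}(X_\lambda)\) is indexed by the ideals of size \(i\) in \(\lambda\).

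The poset of an odd quadric is a chain. The poset of \(\mathcal Q^{2t}\) consists of two incomparable elements with a chain of \(t-1\) elements below them and another above them. The two exceptional posets are arrays of boxes, ordered from north-west to south-east, whose rows occupy the following intervals of columns:
\begin{align*}
 E_6/P_6&:\quad [1,5],\ [3,5],\ [4,6],\ [4,8];\\
 E_7/P_7&:\quad [1,6],\ [4,6],\ [5,7],\ [5,9],\ [5,9],\ [8,9],\ [9,9],\ [9,9],\ [9,9].
\end{align*}
In these two cases the Chevalley formula says that the degree \(\int_{X_\lambda}h^{|\lambda|}\) is the sum of the degrees for the ideals obtained by deleting one box from \(\lambda\). This recursion gives Table~\ref{tab:deg}.

\begin{table}[ht]
\begin{tabular}{c|l||c|l|c|l}
\multicolumn{2}{c||}{\(E_6/P_6\)}&\multicolumn{4}{c}{\(E_7/P_7\)}\\ \hline
dim & degrees & dim & degrees & dim & degrees\\ \hline
5 & 1, 2 & 6 & 1, 2 & 15 & 78, 98, 286\\
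6 & 2, 3 & 7 & 2, 3 & 16 & 78, 364, 384\\
7 & 2, 5 & 8 & 2, 5 & 17 & 78, 442, 748\\
8 & 2, 5, 7 & 9 & 2, 5, 7 & 18 & 520, 748, 1190\\
9 & 9, 12 & 10 & 2, 9, 12 & 19 & 1710, 1938\\
10 & 12, 21 & 11 & 11, 12, 21 & 20 & 1938, 3648\\
11 & 12, 33 & 12 & 12, 32, 33 & 21 & 1938, 5586\\
12 & 33, 45 & 13 & 33, 45, 65 & 22 & 5586, 7524\\
 & & 14 & 78, 98, 110 & &
\end{tabular}
\medskip
\caption{The degrees of all Schubert varieties of the listed dimensions. In each higher dimension there is at most one Schubert variety.}
\label{tab:deg}
\end{table}

\begin{thm}\label{thm:main}
Let \(X_\lambda\subseteq X\) and \(X'_\mu\subseteq X'\) be cominuscule Schubert varieties. Then \(X_\lambda\cong X'_\mu\) as varieties if and only if \(H^*(X_\lambda)\cong H^*(X'_\mu)\) as graded rings. When \(X\) and \(X'\) are Grassmannians, this holds if and only if \(\mu=\lambda\) or \(\mu=\lambda^T\).
\end{thm}
\begin{proof}
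The last sentence follows from Proposition~\ref{prop:gr}. Now assume that the rings are isomorphic.

Suppose first that every graded piece has rank at most \(1\). Then \(\lambda\) and \(\mu\) are chains of the same length. By the Chevalley formula, the index of \(h\cdot H^{2i-2}\) in \(H^{2i}\) is \(1\) if the \(i\)-th element of the chain is long and \(2\) if it is short (see \cite[Section 4]{RTX}). So the labeled chains are isomorphic, and so are the varieties.

Otherwise, let \(t\) be the least integer such that \(H^{2t}\) has rank at least \(2\). Both varieties have dimension greater than \(t\). Inspecting the posets shows that an ideal which is not a chain has \(t=2\) in a Grassmannian, \(t=3\) in a maximal orthogonal or Lagrangian Grassmannian, \(t=4\) in \(E_6/P_6\), \(t=5\) in \(E_7/P_7\), and \(t=k\) in \(\mathcal Q^{2k}\). The posets of \(\mathcal Q^4\), \(\mathcal Q^6\), \(\mathcal Q^8\), \(\mathcal Q^{10}\) are ideals in those of \(\Gr(2,4)\), \(\OG(4,8)\), \(E_6/P_6\), \(E_7/P_7\) respectively, so these four quadrics need no separate treatment.

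If \(t=2\) or \(t=3\), we apply Proposition~\ref{prop:gr} or Proposition~\ref{prop:iso}. If \(t=4\) or \(t=5\), the two varieties lie in the same exceptional flag variety. They have the same dimension \(d\) and the same degree, since the degree is the index of \(\Z h^d\) in \(H^{2d}\). By Table~\ref{tab:deg} they are equal. If \(t\geq6\), both lie in \(\mathcal Q^{2t}\), which has at most one Schubert variety in each dimension greater than \(t\).
\end{proof}

By Lemma~\ref{lemma:factor}, the first assertion of the theorem extends to products of cominuscule Schubert varieties. Two other extensions fail.

\begin{example}\label{ex:sharp}
The varieties \(\bP^3\) and \(\mathcal Q^3\) have isomorphic rational cohomology rings, so integer coefficients are needed. Next, consider the Schubert varieties
\[
 Y=\{V_1\subset V_2 : V_1\subset F_2\}\subset\Fl(1,2;4),\qquad
 Y'=\{V_1\subset V_3 : F_2\subset V_3\}\subset\Fl(1,3;4).
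\]
They are the bundles of lines in \(\cO^{\oplus2}\oplus\cO(1)\) and in \(\cO^{\oplus2}\oplus\cO(-1)\) over \(\bP^1\). Complex conjugation of \(\bP^1\) exchanges these two smooth complex vector bundles, so \(Y\) and \(Y'\) are diffeomorphic. Each has exactly one extremal contraction besides the map to \(\bP^1\). For \(Y\) it is a small resolution of a quadric cone, and for \(Y'\) it is the blow-up of a line in \(\bP^3\). So \(Y\not\cong Y'\).
\end{example}

\section{The homeomorphism problem for Richardson varieties}\label{sec:rich}

In this section \(X_\theta=X(l,u)\) and \(X_{\theta'}\) are Richardson varieties in Grassmannians. Our goal is the following.

\begin{prop}\label{prop:converse}
If there is a homeomorphism \(f:X_\theta\to X_{\theta'}\), then \(\theta\) and \(\theta'\) are semi-isomorphic.
\end{prop}

The proof consists of a series of lemmas, each showing that \(f\) respects some feature of the diagrams.

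\begin{lemma}\label{lemma:corners}
There is a bijection \(c\mapsto c'\) from the corners of \(\theta\) to those of \(\theta'\) such that \(f(S_c)=S_{c'}\). It preserves types.
\end{lemma}
\begin{proof}
The cone over \(\bP^\alpha\times\bP^\beta\) with its vertex removed is a \(\C^*\)-bundle over \(\bP^\alpha\times\bP^\beta\). By the Gysin sequence, its rational cohomology has total dimension
\[
 2\dim\Q[x,y]/(x^{\alpha+1},y^{\beta+1},x+y)=2\min(\alpha,\beta)+2 .
\]
By Theorem~\ref{thm:sing}, at a general point \(z\in S_c\) the local cohomology \(H^*(X_\theta,X_\theta\setminus\{z\};\Q)\) therefore has total dimension \(2\min(\alpha,\beta)+1\geq3\). At a smooth point it has dimension \(1\). So \(\Sing(X_\theta)\) is the closure of the set where this dimension exceeds \(1\), and \(f\) maps it onto \(\Sing(X_{\theta'})\).

A homeomorphism \(f:Z\to Z'\) of complex algebraic sets preserves irreducible components and their dimensions \cite[Appendix]{GL}. We recall the argument. Let \(W\) be a component of \(Z\) of dimension \(d\). Then \(f(W\setminus\Sing Z)\) is a connected \(2d\)-manifold that is open in \(Z'\). It meets \(\Sing Z'\) in a closed subset of topological dimension at most \(2d-2\), whose complement is connected and dense. Hence \(f(W)\) lies in one component of \(Z'\), and applying the same to \(f^{-1}\) gives equality.

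This gives the bijection. Open dense subsets of \(S_c\) and \(S_{c'}\) contain points that correspond under \(f\), so \(\min(\alpha,\beta)\) is preserved. So is the codimension \(\alpha+\beta+1\).
\end{proof}

By Lemma~\ref{lemma:factor}, \(f\) also induces a bijection \(\kappa\mapsto\kappa'\) between the components of \(\theta\) and \(\theta'\), with \(f^*h_{\kappa'}=\pm h_\kappa\) and \(|\kappa'|=|\kappa|\).

\begin{lemma}\label{lemma:updown}
If \(c\) is a corner of \(\kappa\), then \(c'\) is a corner of \(\kappa'\). After rotating some components of \(\theta'\) by \(180^\circ\), the bijection \(c\mapsto c'\) takes upper corners to upper corners and lower corners to lower corners.
\end{lemma}
\begin{proof}
The variety \(S_c\) is obtained from \(\prod_\kappa X_\kappa\) by replacing the factor whose diagram contains \(c\) with a proper subvariety. So \(c\) belongs to \(\kappa\) exactly when \(h_\kappa^{|\kappa|}\) vanishes on \(S_c\). This proves the first claim.

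Call two distinct corners \(c,e\) \emph{linked} if \(S_c\cap S_e\) is non-empty and its codimension is less than the sum of the codimensions of \(S_c\) and \(S_e\). This relation is preserved by \(f\). An upper and a lower corner are never linked, because they move different paths. Two corners on the same path are linked exactly when they move it at a common position, that is, when they are consecutive corners of that path in one component. So the equivalence classes generated by linking in \(\kappa\) are its set of upper corners and its set of lower corners, when these are non-empty. Rotating \(\kappa'\) exchanges its two sets.
\end{proof}

From now on we assume that these rotations have been made. The next three lemmas are stated for one kind of corner. By symmetry they also hold with ``upper'' and ``lower'' exchanged.

For a set \(I\) of upper corners of \(\theta\), define
\[
 U_I=X_\theta\setminus\bigcup_{a\in I}S_a,\qquad
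 Y_I=\{\Sigma\in X_\theta: l_\Sigma(q(a))=u(q(a))\text{ for all }a\in I\}.
\]
Then \(Y_I\subseteq U_I\) and \(Y_I=X(l_I,u)\), where \(l_I(q)\) is the maximum of \(l(q)\) and the numbers \(u(q(a))-|q-q(a)|\) for \(a\in I\). Since \(a\) is a local minimum of \(u\), such a number is less than \(u(q)\) unless \(q=q(a)\). So the intervals of the components of the diagram of \(Y_I\) are obtained by cutting the intervals of the components of \(\theta\) at the positions \(q(a)\), \(a\in I\). We call these components the \emph{\(I\)-pieces} of \(\theta\).

\begin{lemma}\label{lemma:retract}
If \(Z\subseteq X_\theta\) is a Richardson variety, then \(Z\cap Y_I\) is a deformation retract of \(Z\cap U_I\).
\end{lemma}
\begin{proof}
Let \(\Omega\) be the set of \(\Sigma\in\Gr(m,n)\) with \(u_\Sigma(q(a))=u(q(a))\) for all \(a\in I\), so that \(Z\cap U_I=Z\cap\Omega\). Let \(t\in\C^*\) act on \(e_i\) by the scalar \(t^{\#\{a\in I\,:\,q(a)<i\}}\). As \(t\to0\), the subspace \(t\Sigma\) tends to the associated graded subspace of \(\Sigma\) for the filtration by the spaces \(\ker\pr_{q(a)}\). The intersections \(\Sigma\cap\ker\pr_{q(a)}\) have constant dimension on \(\Omega\), so they form vector bundles there, and the action extends to a morphism \(\C\times\Omega\to\Omega\). At \(t=0\) this is a retraction onto the fixed locus, which consists of the \(\Sigma\in\Omega\) with \(l_\Sigma=u_\Sigma\) at every \(q(a)\). Since \(Z\) is closed and stable under the action, letting \(t\) run through \([0,1]\) gives the required homotopy.
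\end{proof}

In particular \(H^*(U_I)=H^*(Y_I)\), and \(H^2(U_I)\) has a basis of classes \(h_\pi\) indexed by the \(I\)-pieces \(\pi\). Put \(I'=\{a':a\in I\}\), so that \(f(U_I)=U_{I'}\).

\begin{lemma}\label{lemma:pieces}
There is a bijection \(\pi\mapsto\pi'\) from \(I\)-pieces to \(I'\)-pieces such that \(f^*h_{\pi'}=\pm h_\pi\) and \(H^*(X_{\pi'})\cong H^*(X_\pi)\). If \(J\subseteq I\) and the \(I\)-piece \(\pi\) lies in the \(J\)-piece \(\sigma\), then \(\pi'\) lies in \(\sigma'\).
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lemma:factor} applied to \(Y_I\) and \(Y_{I'}\). The restriction \(H^2(U_J)\to H^2(U_I)\) commutes with \(f^*\), and it is identified with the restriction \(H^2(Y_J)\to H^2(Y_I)\). Ample classes restrict to ample classes, so \(h_\sigma\) is sent to a combination of the \(h_\pi\) in which exactly the pieces \(\pi\subseteq\sigma\) occur.
\end{proof}

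These lemmas will determine each boundary path of a component up to reversal. The next one compares the directions of the two paths. We say that a lower corner \(b\) \emph{cuts} an \(I\)-piece \(\pi\) if \(q(b)\) is an interior point of the interval of \(\pi\).

\begin{lemma}\label{lemma:cut}
A lower corner \(b\) cuts \(\pi\) if and only if \(b'\) cuts \(\pi'\).
\end{lemma}
\begin{proof}
Put \(q_0=q(b)\) and \(N=\frac12(u(q_0)-l(q_0))\). For \(1\leq k\leq N\), let
\[
 Z_k=\{\Sigma\in X_\theta : l_\Sigma(q_0)\geq l(q_0)+2k\}=X(l_k,u),\qquad
 l_k(q)=\max\bigl(l(q),\ l(q_0)+2k-|q-q_0|\bigr).
\]
Define \(N'\) and \(Z'_k\) in the same way from \(b'\). We claim that \(N=N'\) and \(f(Z_k)=Z'_k\) for all \(k\).

Consider the components of \(\Sing(Z_k)\). An upper corner for \((l_k,u)\) is also an upper corner \(a\) of \(\theta\), and its component is \(Z_k\cap S_a\). Next consider a lower corner for \((l_k,u)\) at a position \(q\neq q_0\). The second entry in the maximum defining \(l_k\) increases towards \(q_0\), so it cannot equal \(l_k(q)\). Hence \(l_k(q)=l(q)\), and \(\theta\) has a lower corner \(c\) at \(q\). The component is then \(Z_k\cap S_c\). Finally, there is a lower corner for \((l_k,u)\) at \(q_0\) exactly when \(k<N\), and its component is \(Z_{k+1}\). This is not of the form \(Z_k\cap S_c\), because the lower path of every non-empty \(Z_k\cap S_c\) has the value \(l(q_0)+2k\) at \(q_0\).

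Thus \(\Sing(Z_k)\) has a component that is not of the form \(Z_k\cap S_c\) exactly when \(k<N\), and then \(Z_{k+1}\) is the only one. Since \(Z_1=S_b\), the claim follows by induction on \(k\), applying Lemma~\ref{lemma:corners} to the homeomorphism \(Z_k\to Z'_k\).

Now \(Z_N\) is defined by the condition \(l_\Sigma(q_0)=u(q_0)\). So \(Z_N\cap Y_I\) is obtained from \(Y_I=\prod X_\pi\) by replacing the factor of the piece cut by \(b\), if there is one, with a non-empty proper subvariety. By Lemma~\ref{lemma:retract}, \(b\) cuts \(\pi\) exactly when \(h_\pi^{|\pi|}\) vanishes on \(Z_N\cap U_I\). This condition is preserved by \(f\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Fix a component \(\kappa\) of \(\theta\), with \(r\) upper corners and \(s\) lower corners. It is determined by the sequences
\[
 A=(A_0,\dots,A_{2r+1}),\qquad B=(B_0,\dots,B_{2s+1})
\]
of lengths of the runs of its upper and lower paths, read from left to right. The two paths have the same endpoints, so
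\begin{equation}\label{eqn:ends}
 \sum_i(-1)^iA_i=-\sum_i(-1)^iB_i .
\end{equation}
Let \(A',B'\) be the corresponding sequences for \(\kappa'\). We will show that \((A',B')\) equals \((A,B)\) or the pair of reversed sequences \((A^\rev,B^\rev)\). Then \(\kappa'=\kappa\) or \(\kappa'=\kappa^T\), which proves the proposition.

Let \(I\) be the set of all upper corners of \(\theta\). The \(I\)-pieces and upper corners in \(\kappa\) form a chain
\[
 \pi_0,\ a_1,\ \pi_1,\ \dots,\ a_r,\ \pi_r,
\]
listed from left to right, which we call the upper chain. The two pieces next to \(a_i\) are the only two \(I\)-pieces that lie in a common \((I\setminus\{a_i\})\)-piece. So by Lemma~\ref{lemma:pieces}, \(f\) carries the upper chain of \(\kappa\) to that of \(\kappa'\), either preserving or reversing its order. The same holds for the lower chain.

The upper path of \(\pi_i\) has just two runs. So \(\pi_i\) is a Young diagram, and the lengths of its first row and first column form the unordered pair \(\{A_{2i},A_{2i+1}\}\). By Lemma~\ref{lemma:pieces} and Proposition~\ref{prop:gr}, \(\pi_i'\) has the same pair. The corner \(a_i\) has type \(\{A_{2i-1},A_{2i}\}\), and so does \(a_i'\).

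Suppose that the order of the upper chain is preserved. Then \(\{A'_i,A'_{i+1}\}=\{A_i,A_{i+1}\}\) as multisets for all \(i\). If \(A'_0=A_0\), this gives \(A'=A\). If \(A'_0\neq A_0\), it gives
\begin{equation}\label{eqn:alt}
 A=(x,y,x,y,\dots,x,y)\quad\text{with } x\neq y,
\end{equation}
and \(A'=A^\rev\). In the same way, if the order is reversed, then either \(A'=A^\rev\), or \(A\) has the form \eqref{eqn:alt} and \(A'=A\). The same statements hold for \(B\).

In all cases \(A'\in\{A,A^\rev\}\) and \(B'\in\{B,B^\rev\}\). So we are done unless neither \(A\) nor \(B\) is a palindrome and exactly one of them is reversed. Assume for a contradiction that this happens. By symmetry we may suppose that \(A'=A^\rev\) and \(B'=B\).

Reversing \(A\) changes the sign of its alternating sum. Comparing \eqref{eqn:ends} for \(\kappa\) and \(\kappa'\), we find that both sides of \eqref{eqn:ends} are zero. Therefore neither \(A\) nor \(B\) has the form \eqref{eqn:alt}. Also \(r,s\geq1\), since a sequence of length two with alternating sum zero is a palindrome. It follows that \(f\) reverses the upper chain and preserves the lower chain.

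Let \(a\) be an upper corner and \(b\) a lower corner of \(\kappa\). There are two \(\{a\}\)-pieces in \(\kappa\), one on each side of \(a\). By Lemma~\ref{lemma:pieces}, the left one corresponds to the piece on the right of \(a'\), and the right one to the piece on the left. Lemma~\ref{lemma:cut} then gives
\[
 \operatorname{sign}\bigl(q(b')-q(a')\bigr)=-\operatorname{sign}\bigl(q(b)-q(a)\bigr),
\]
where the sign is zero when \(b\) cuts neither piece. The two \(\{b\}\)-pieces keep their sides, so the same lemma for lower pieces gives
\[
 \operatorname{sign}\bigl(q(a')-q(b')\bigr)=\operatorname{sign}\bigl(q(a)-q(b)\bigr).
\]
Together these force \(q(a)=q(b)\) and \(q(a')=q(b')\). This holds for every choice of \(a\) and \(b\), so \(r=s=1\) and
\[
 A_0+A_1=B_0+B_1=A'_0+A'_1=A_3+A_2 .
\]
Since also \(A_0-A_1+A_2-A_3=0\), we get \(A_0=A_3\) and \(A_1=A_2\). So \(A\) is a palindrome, which is a contradiction.
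\end{proof}

\begin{thm}\label{thm:richmain}
Let \(X_\theta\) and \(X_{\theta'}\) be Richardson varieties in Grassmannians. The following are equivalent:
\begin{enumerate}
\item[(a)] \(X_\theta\) and \(X_{\theta'}\) are homeomorphic;
\item[(b)] \(X_\theta\cong X_{\theta'}\) as varieties;
\item[(c)] \(\theta\) and \(\theta'\) are semi-isomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
That (c) implies (b) is proved in \cite[Section 4]{TX}. Clearly (b) implies (a), and (a) implies (c) by Proposition~\ref{prop:converse}.
\end{proof}

\begin{remark}
Our arguments leave two natural questions open. Lemma~\ref{lemma:pin} uses the integral lattice, so we do not know whether Proposition~\ref{prop:gr} holds with rational coefficients. Lemma~\ref{lemma:corners} uses local cohomology, so we do not know whether homotopy equivalence can be added to the list in Theorem~\ref{thm:richmain}.
\end{remark}

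\begin{thebibliography}{DMR07}

\bibitem[BC12]{BC}
S.~Billey and I.~Coskun, \emph{Singularities of generalized Richardson varieties}, Comm. Algebra \textbf{40} (2012), 1466--1495.

\bibitem[BDS20]{BDS}
N.~Bonneux, C.~Dunning, and M.~Stevens, \emph{Coefficients of Wronskian Hermite polynomials}, Stud. Appl. Math. \textbf{144} (2020), 245--288. arXiv:1909.03874.

\bibitem[BP99]{BP}
M.~Brion and P.~Polo, \emph{Generic singularities of certain Schubert varieties}, Math. Z. \textbf{231} (1999), 301--324.

\bibitem[Buc26]{Buch}
A.~S. Buch, \emph{Cominuscule Richardson varieties}, arXiv:2610.18680 (2026).

\bibitem[BR12]{BR}
A.~S. Buch and V.~Ravikumar, \emph{Pieri rules for the \(K\)-theory of cominuscule Grassmannians}, J. Reine Angew. Math. \textbf{668} (2012), 109--132.

\bibitem[CGS04]{CGS}
S.~Corteel, A.~Goupil, and G.~Schaeffer, \emph{Content evaluation and class symmetric functions}, Adv. Math. \textbf{188} (2004), 315--336.

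\bibitem[DMR07]{DMR}
M.~Develin, J.~L. Martin, and V.~Reiner, \emph{Classification of Ding's Schubert varieties: finer rook equivalence}, Canad. J. Math. \textbf{59} (2007), 36--62.

\bibitem[FH59]{FH}
H.~K. Farahat and G.~Higman, \emph{The centres of symmetric group rings}, Proc. Roy. Soc. London Ser. A \textbf{250} (1959), 212--221.

\bibitem[FV24]{FV}
G.~Felder and A.~P. Veselov, \emph{Harmonic locus and Calogero--Moser spaces}, preprint (2024).

\bibitem[GL83]{GL}
Y.-N. Gau and J.~Lipman, \emph{Differential invariance of multiplicity on analytic varieties}, Invent. Math. \textbf{73} (1983), 165--188.

\bibitem[Juc74]{Jucys}
A.-A.~A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem[KWY13]{KWY}
A.~Knutson, A.~Woo, and A.~Yong, \emph{Singularities of Richardson varieties}, Math. Res. Lett. \textbf{20} (2013), 391--400.

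\bibitem[LW90]{LW}
V.~Lakshmibai and J.~Weyman, \emph{Multiplicities of points on a Schubert variety in a minuscule \(G/P\)}, Adv. Math. \textbf{84} (1990), 179--208.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Obl99]{Obl}
A.~A. Oblomkov, \emph{Monodromy-free Schr\"odinger operators with quadratically increasing potentials}, Theoret. and Math. Phys. \textbf{121} (1999), 1574--1584.

\bibitem[Pra91]{Pragacz}
P.~Pragacz, \emph{Algebro-geometric applications of Schur \(S\)- and \(Q\)-polynomials}, Topics in invariant theory, Lecture Notes in Math. \textbf{1478}, Springer, 1991, 130--191.

\bibitem[RS21]{RS}
E.~Richmond and W.~Slofstra, \emph{The isomorphism problem for Schubert varieties}, arXiv:2103.08114 (2021).

\bibitem[RTX23]{RTX}
E.~Richmond, M.~\c{T}arigradschi, and W.~Xu, \emph{The isomorphism problem for cominuscule Schubert varieties}, arXiv:2302.11642 (2023).

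\bibitem[Sta04]{Stanley}
R.~P. Stanley, \emph{Irreducible symmetric group characters of rectangular shape}, S\'em. Lothar. Combin. \textbf{50} (2004), Art. B50d. arXiv:math/0109093.

\bibitem[TX22]{TX}
M.~\c{T}arigradschi and W.~Xu, \emph{The isomorphism problem for Grassmannian Schubert varieties}, arXiv:2205.12814 (2022).

\end{thebibliography}

\end{document}
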